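# Estimating and testing anisotropy from one level set, without decay assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X(t)=Z(At)$, where $Z$ is an isotropic Gaussian field on $\mathbb R^d$ with $C^1$ paths and unknown covariance. One level set of $X$ is observed in a growing window. We estimate $A$ by the volume-preserving map that minimises the area of this set, and give a necessary and sufficient spectral condition for asymptotic normality. The condition holds for every $Z$ when $d\le4$, and fails for some $Z$ in each dimension $d\ge5$. The estimator is asymptotically optimal among those built from averages over the normals. Under the same condition we construct a consistent isotropy test and confidence regions, of asymptotically exact level, that use no knowledge of the covariance.

## 1. Introduction

Our purpose is to recover the linear deformation of a Gaussian field from one level set, and to decide whether there is a deformation at all. Let $X(t)=Z(At)$, $t\in\mathbb R^d$, $d\ge2$, where $Z$ is stationary, isotropic and Gaussian, with covariance $r$ and spectral measure $F$. Dilations can be absorbed in $Z$, so we take $A$ in the set $\mathcal P$ of positive definite matrices of determinant one. We observe $\mathcal C_n=\{t\in T_n:X(t)=u\}$, where $T_n=nT$ and $n\to\infty$.

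The approach through the normals of $\mathcal C_n$ goes back to Cabaña [6] and Wschebor [17], who worked in the plane under mixing or finite-range conditions. Berzin [4] proved that Wschebor's estimators are strongly consistent and asymptotically normal. She assumes that $d=2$, that $Z$ is $C^2$, that $r$ and its first two derivatives are integrable, and that $\int r>0$. Her isotropy test requires $r$ to be known.

The closest later work is that of Azaïs, Dalmao and De Castro [3]. They extend Cabaña's method to every dimension and prove central limit theorems under Arcones-type conditions on the covariance. For $d=2$ they give a $\chi^2$ test whose variance is estimated from a partition into cells. Other descriptors of anisotropy are studied in [5, 11].

On the probabilistic side, Gass [10] treats nodal volumes when $r$ and $\nabla^2r$ are square integrable, and also random waves. Maini and Nourdin [13] give a sufficient spectral condition for the asymptotic normality of integrals of a function of a scalar isotropic field with long memory. Non-Gaussian limits under long memory are classical [8].

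**Main contribution of the paper.** Our estimator is
$$\widehat A_n=\operatorname*{argmin}_{B\in\mathcal P}\ \operatorname{area}(B\,\mathcal C_n).$$
This transposes to level sets Petty's minimal surface position of a convex body [15], and is akin to Tyler's scatter estimator [16]. Put $G(d\xi)=|\xi|^2F(d\xi)$ and $v_n=\int_{|t|\le n}|\nabla^2r(t)|^2dt$, and consider the condition
$$n^d\,G\{|\xi|\le 1/n\}^2=o(v_n).\tag{$*$}$$
It is **automatically satisfied when $d\le4$**. We prove the following.

1. The estimator is strongly consistent, with error of exact order $(v_n/n^d)^{1/2}$. It is asymptotically normal if and only if $(*)$ holds. The rate is $n^{-d/2}$ if and only if $\nabla^2r\in L^2$, however slowly $r$ decays (Theorem 5.1).
2. Under $(*)$, no regular estimator based on the normals has a smaller asymptotic covariance (Theorem 5.2). The main theorem of [4] holds without its decay assumptions, and its estimator is strictly less efficient than ours when $\nabla^2r\in L^2$ (Corollary 5.3).
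3. Under $(*)$, one statistic, computed without knowing $r$ or $u$, is asymptotically $\chi^2$ under isotropy and diverges otherwise (Theorem 6.1).

All limits are for a fixed $Z$. When $(*)$ fails, which requires $d\ge5$, we do not provide a calibrated test.

We use the chaos method of [12, 9, 4], and the reduction to one chaos under long memory as in [8, 13]. Two further ingredients remove the decay assumptions. An inequality of Gagliardo–Nirenberg type controls all chaoses by $\nabla^2r$ alone. Isotropy then allows the long-range part of the variance to be estimated from pairs of normals.

**Outline of the paper.** Section 2 contains notations and hypotheses. Section 3 gives the Hermite expansion of level functionals, and Section 4 their limit theorems. Section 5 studies the estimator and Section 6 the test. Two technical lemmas are proved in the Appendix.

## 2. Notations and hypotheses

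### 2.1. Notations

The window $T$ is a compact convex set with $0$ in its interior, and $n\ge1$ is real. We write $|\cdot|$ for Euclidean and Frobenius norms and for Lebesgue measure, $\|\cdot\|$ for operator norms, and $[t]=\min(|t|,1)$. The uniform probability on $S^{d-1}$ is $d\omega$. The space $\mathcal E$ of traceless symmetric matrices has dimension $D=(d-1)(d+2)/2$.

Let $\varphi$ be the standard normal density and $c_d$ the mean norm of a standard Gaussian vector of $\mathbb R^d$. Set
$$\kappa=\frac{d+1}{d(d+2)},\qquad \ell=c_d\,\varphi(u).$$
Constants $c,C>0$ never depend on $n$.

**Level functionals.** Let $\mathcal C=\{X=u\}$ and $\nu=\nabla X/|\nabla X|$, and let $\sigma$ be the $(d-1)$-dimensional Hausdorff measure. Almost surely, $\nu$ is defined $\sigma$-almost everywhere on $\mathcal C$ [2, Section 2]. For bounded Borel $B$ and $f$, put
$$J(B,f)=\int_{\mathcal C\cap B}f(\nu)\,d\sigma .$$
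Let $\mathcal F$ be the space of bounded, even Borel functions on $S^{d-1}$ with mean zero. We set $Q(\omega)=\omega\omega^\top-I/d$ and $U(B)=J(B,Q)\in\mathcal E$. For $M\in\mathcal E$, we set $f_M=\langle M,Q\rangle\in\mathcal F$.

A linear map $\Phi$ of determinant one sends a surface element with normal $\nu$ to one with normal proportional to $\Phi^{-\top}\nu$. It multiplies the area by $|\Phi^{-\top}\nu|$.

**Rice formulas.** Suppose that $(X(t_1),\dots,X(t_k))$ has a density $p_{\mathbf t}$ for all $\mathbf t$ in a Borel set $O$. Let $g\ge0$ be a Borel function of $\mathbf t$, of the $\nabla X(t_i)$, and of a variable jointly Gaussian with $X$. Then
$$\mathbb E\int_{\mathcal C^k\cap O}g\,d\sigma^{\otimes k}=\int_O\mathbb E\Big[g\prod_i|\nabla X(t_i)|\ \Big|\ X(t_1)=\dots=X(t_k)=u\Big]p_{\mathbf t}(u,\dots,u)\,d\mathbf t .$$
This is [2, Theorems 2.2 and 7.1] for the $C^1$ field $\mathbf t\mapsto(X(t_i))_i$. It extends from continuous to Borel weights because both sides define measures.

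**Wiener chaos.** We use three facts from [14, Chapters 2, 5 and 6].

- Finitely many sequences, each in a fixed chaos, with convergent covariances and fourth cumulants tending to zero, have a joint Gaussian limit.
- The fourth cumulant tends to zero when the nontrivial contractions of the kernel do.
- All $L^p$ norms are equivalent on a finite sum of chaoses (hypercontractivity).

### 2.2. Hypotheses

We assume only the following.

**(H)** $Z$ is a nonzero centred, stationary, isotropic Gaussian field with $C^1$ paths, and $F(\{0\})=0$.

Remark 6.4 deals with an atom at the origin. After rescaling values and space, $Y(t)=(Z(t),\nabla Z(t))$ is a standard Gaussian vector. Put
$$H=-\nabla^2r,\qquad \Gamma(t)=\mathbb E\,Y(0)Y(t)^\top,\qquad \varepsilon(R)=\sup_{|t|\ge R}\|\Gamma(t)\|.$$
The entries of $\Gamma$ are, up to sign, those of $r$, $\nabla r$ and $H$. Also $\|\Gamma\|\le1$.

**Comments.** For smooth $g$, stationary phase gives
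$$\Big|\int g(\omega)e^{i\langle\omega,t\rangle}d\omega\Big|\le C_g(1+|t|)^{-(d-1)/2}.\tag{2.1}$$
Since $F$ is a mixture of uniform measures on spheres, $\varepsilon(R)\to0$. Fix $R_0\ge2$ with $\varepsilon(R_0)\le1/6$. Similarly $|H(t)|\le C|t|^{-\min(2,(d-1)/2)}$, whence
$$c\le v_n\le Cn^{\max(1,d-4)}.$$

Condition $(*)$ holds if $d\le4$, because $G\{|\xi|\le1/n\}=o(n^{-2})$. It also holds if $v_\infty<\infty$: then $G$ has an $L^2$ density, and the Cauchy–Schwarz inequality applies.

Since $r\to0$, we have $|r(t)|<1$ for $t\ne0$. Considering the limits $y\to x$ and $|y-x|\to\infty$, we see that
$$\Big(Z(x),\ \frac{Z(y)-Z(x)}{[y-x]}\Big)\ \text{ has a covariance with eigenvalues in }[c,C],\ \text{ for all }x\ne y.\tag{2.2}$$

**Examples.** For Berry's planar random wave, $v_n\asymp n$.

For the Cauchy covariance $r=(1+|t|^2)^{-\beta/2}$, we have $v_\infty<\infty$ exactly when $\beta>d/2-2$. In the plane this allows every $\beta>0$, whereas [4] needs $\beta>2$.

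Now let $d\ge5$ and $\beta<d/2-2$. Then $v_n\asymp n^{d-2\beta-4}$. The representation $r=c\int_0^\infty s^{\beta/2-1}e^{-s}e^{-s|t|^2}ds$ gives $G\{|\xi|\le1/n\}\ge cn^{-\beta-2}$. So $(*)$ fails.

## 3. Hermite expansion of level functionals

In Sections 3 and 4 we take $X=Z$. For $f\in\mathcal F$ let $\psi(x)=|x|f(x/|x|)$. Let $\psi_m$ be its component of degree $m$ in the Hermite decomposition for the standard Gaussian measure on $\mathbb R^d$. With $\mathrm{He}_k$ the Hermite polynomials, set
$$g_q(z,x)=\sum_{k+m=q}\frac{\mathrm{He}_k(u)\varphi(u)}{k!}\,\mathrm{He}_k(z)\,\psi_m(x).$$
Since $f$ is even and centred, **only even $m\ge2$ occur**. Cramér's bound $|\mathrm{He}_k(u)|\le C\sqrt{k!}\,e^{u^2/4}$ gives $\sup_q\mathbb E\,g_q(Y(0))^2<\infty$.

**Proposition 3.1.** *For $f\in\mathcal F$ we have, in $L^2$,*
$$J(B,f)=\sum_{q\ge2}J^{(q)}(B,f),\qquad J^{(q)}(B,f)=\int_Bg_q(Y(t))\,dt .$$
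*If $f_M$ is the component of $f$ on the spherical harmonics of degree two, then $g_2(z,x)=\kappa\ell\,x^\top Mx$. Moreover,*
$$\mathbb E\,J(B,f)J(B',f)=\int_B\int_{B'}K(x-y)\,dx\,dy,\qquad\text{with } |K(t)|\le C/[t].$$

*Proof.* By (2.2), $p_{(x,y)}(u,u)\le C/[x-y]$, and the conditional moments of the gradients are bounded. The Rice formula gives the last assertion. It also gives square integrability, since $d\ge2$.

Let $\zeta$ be a standard variable of the first chaos. Then $\mathbb E[\mathrm{He}_q(\zeta)\mid Y(t)]=P_t(Y(t))$, where $P_t$ is a combination of Hermite polynomials of total degree $q$. By the Rice formula and the definition of $g_q$,
$$\mathbb E[J(B,f)\mathrm{He}_q(\zeta)]=\int_B\varphi(u)\,\mathbb E[\psi(\nabla Z(t))P_t(u,\nabla Z(t))]\,dt=\int_B\mathbb E[g_q(Y(t))\mathrm{He}_q(\zeta)]\,dt .$$
The variables $\mathrm{He}_q(\zeta)$ span the $q$-th chaos, so the expansion follows.

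Finally, polar coordinates give $\psi_2(x)=\lambda_d\,x^\top Mx$, where $\lambda_d=\mathbb E|\nabla Z(0)|^3/\mathbb E|\nabla Z(0)|^4=\kappa c_d$. $\square$

Write $K_q(t)=\mathbb E\,g_q(Y(0))g_q(Y(t))$. In particular,
$$K_2=2\kappa^2\ell^2\operatorname{tr}(MHMH).\tag{3.1}$$
The next lemma refines Arcones' inequality [1]. Put
$$\mathcal R=\|\Gamma\|\,|H|^2+|H||\nabla r|^2+|\nabla r|^4.$$

**Lemma 3.2.** *For $q\ge3$, $|K_q|\le Cq^2\|\Gamma\|^{(q-4)_+}\mathcal R$. Consequently $|K-K_2|\le C\mathcal R$ almost everywhere on $\{|t|>R_0\}$.*

*Proof.* We have $K_q=q!\langle\tau,\Gamma^{\otimes q}\tau\rangle$, where $\tau$ is the symmetric coefficient tensor of $g_q$ and $q!|\tau|^2\le C$. Every nonzero entry of $\tau$ has at least two gradient indices. Decompose $\tau=\sum_{i<j}\tau^{ij}$ orthogonally, according to the positions of the first two.

In $\langle\tau^{ij},\Gamma^{\otimes q}\tau^{kl}\rangle$, bound each tensor slot separately:

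- by $|H|$ if it lies in both $\{i,j\}$ and $\{k,l\}$;
- by $|H|+|\nabla r|$ if it lies in exactly one of them;
- by $\|\Gamma\|$ otherwise.

Whether the two pairs share two, one or no positions, the product is at most $C\|\Gamma\|^{(q-4)_+}\mathcal R$. Conclude with $(\sum|\tau^{ij}|)^2\le q^2|\tau|^2$. $\square$

Let $\mathcal K_n$ be the operator with kernel $H(x-y)$ on $L^2(T_n;\mathbb R^d)$. The following lemma is proved in the Appendix.

**Lemma 3.3.** *Fix $s>0$.*

*(a) We have $v_{sn}\asymp v_n$ and $\|\mathcal K_n\|_{HS}^2\le Cn^dv_n$. For $M\in\mathcal E$,*
$$\operatorname{Var}\int_{T_n}\nabla Z^\top M\nabla Z\,dt\asymp|M|^2n^dv_n.$$

*(b) For $R\ge2$, $\int_{R<|t|<sn}\mathcal R\,dt\le C_s\,\varepsilon(R/2)\,v_n$.*

*(c) Under $(*)$, $\|\mathcal K_n\|^2=o(n^dv_n)$.*

## 4. Convergence of level functionals

### 4.1. Almost sure convergence

**Theorem 4.1.** *For bounded Borel $f$, $J(T_n,f)/|T_n|\to\ell\int f\,d\omega$ almost surely.*

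*Proof.* We may assume $f\ge0$. Since $r\to0$, $Z$ is ergodic. Thus $J(\cdot,f)$ is a stationary ergodic random measure, of intensity $\ell\int f\,d\omega$ by the Rice formula. The ergodic theorem along convex averaging sequences [7, Section 12.2] gives the limit for integer $n$. Monotonicity extends it to real $n$. $\square$

### 4.2. Asymptotic variance

Let $J^{>N}=\sum_{q>N}J^{(q)}$, and let $\Sigma_n$ be the covariance operator of $U(T_n)$ on $\mathcal E$.

**Proposition 4.2.** *Let $f\in\mathcal F$.*

*(a) We have $\int_{|t|\le sn}|K|\le C_sv_n$ and $\Sigma_n\asymp n^dv_n\,\mathrm{Id}$.*

*(b) As $N\to\infty$, $\limsup_n\operatorname{Var}J^{>N}(T_n,f)/(n^dv_n)\to0$. If $v_\infty=\infty$, this upper limit is already zero for $N=2$.*

*(c) If $v_\infty<\infty$, then $\operatorname{Cov}(J(T_n,f),J(T_n,f'))/|T_n|$ converges to a bilinear form $\Sigma(f,f')$ on $\mathcal F$, independent of $T$. It has the following properties:*

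- *$\Sigma(f_M,f_M)$ is proportional to $|M|^2$;*
- *$\Sigma(f_M,f)=0$ if $f$ has no harmonic component of degree two;*
- *$\Sigma(f,f)>0$ unless $f=0$ almost everywhere.*

*Proof.* (a) The first bound follows from Proposition 3.1 and Lemmas 3.2 and 3.3. It gives the upper bound on $\Sigma_n$. The second chaos gives the lower bound, by Lemma 3.3(a).

(b) Cut $T_n$ along the unit lattice; $O(n^{d-1})$ cubes meet its boundary. Put $\alpha_N=\operatorname{Var}J^{>N}([0,1]^d,f)$, so that $\alpha_N\to0$. Fix $R\ge R_0$.

By Cauchy–Schwarz, pairs of cubes at distance at most $R$ contribute at most $CR^d(n^d\alpha_N+n^{d-1})$. By Lemmas 3.2 and 3.3(b), the other pairs contribute at most $C\varepsilon(R/2)n^dv_n$. The upper limit is therefore at most
$$CR^d\alpha_N/v_\infty+C\varepsilon(R/2).$$
Both claims follow.

(c) Dominated convergence and (b) give $\Sigma(f,f)=\int K=\sum_q\int K_q$. The $q$-th term is an $O(d)$-invariant form that involves only the harmonics of degree at most $q$. Harmonics of different degrees carry inequivalent irreducible representations. Schur's lemma gives the first two properties.

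For positivity we use a spectral argument similar to that of [10]. Let $m=2p$ be the smallest index with $\psi_m\ne0$, and let $\tau$ be the symmetric $m$-linear form of $\psi_m$. Then $g_m=\varphi(u)\psi_m$, so
$$\operatorname{Var}J^{(m)}(T_n,f)=c\int\big|\widehat{\mathbf 1_{T_n}}(\xi_1+\dots+\xi_m)\big|^2\,\tau(\xi_1,\dots,\xi_m)^2\,dF^{\otimes m}.$$
The support of $F$ contains a sphere. Hence there is a ball $O$ with $F(O)>0$ and $|\tau|\ge c$ on $O^p\times(-O)^p$. With $\varrho=(F|_O)^{*p}$, the variance is at least
$$cn^{2d}(\varrho\otimes\varrho)\{|\xi-\xi'|\le c/n\}.$$
Cover the support of $\varrho$ by $O(n^d)$ cubes of diameter $c/n$. By Cauchy–Schwarz, this quantity is at least $cn^d$. $\square$

### 4.3. Convergence in law

**Theorem 4.3.** *(a) Assume $(*)$. For $f\in\mathcal F$ and each $q$, the fourth cumulant of $(n^dv_n)^{-1/2}J^{(q)}(T_n,f)$ tends to zero. Consequently,*
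$$\Sigma_n^{-1/2}U(T_n)\Rightarrow\mathcal N(0,\mathrm{Id}).$$
*If $v_\infty<\infty$, the variables $|T_n|^{-1/2}J(T_n,f)$, $f\in\mathcal F$, converge jointly to centred Gaussian variables with covariance $\Sigma$.*

*(b) If $(*)$ fails, $(n^dv_n)^{-1/2}U(T_n)$ has a non-Gaussian subsequential limit.*

*Proof.* (a) For $q=2$, the cumulant before normalisation is
$$c\operatorname{Tr}(\mathcal K_nM)^4\le C\|\mathcal K_n\|^2\|\mathcal K_n\|_{HS}^2,$$
and Lemma 3.3 applies. For $q\ge3$ and $v_\infty=\infty$, the normalised variable tends to zero in $L^2$, hence in $L^4$.

Let $q\ge3$ and $v_\infty<\infty$. By Lemma 3.3(b), $w=|\nabla r|+|H|^{1/2}$ belongs to $L^4$. The squared norm of a contraction of the kernel of $J^{(q)}(T_n,f)$ is a finite linear combination of integrals
$$\int_{T_n^4}F_1(t_1-t_2)F_2(t_2-t_3)F_3(t_3-t_4)F_4(t_4-t_1)\,d\mathbf t.$$
Each $F_i$ is a nonempty product of entries of $\Gamma$, so it tends to zero at infinity.

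Each of the four points carries at least two gradient indices; mark two at each point. An entry of $\Gamma$ with $j$ marked indices is $O(w^j)$. If $F_i$ carries $k_i$ marks, then
$$k_i\le4,\qquad \sum_ik_i=8,\qquad F_i\in L^{4/k_i}.$$
Put $1/p_i=1/2+k_i/8$, so that $\sum1/p_i=3$. By Young's inequality, the integral is at most $|T_n|\prod_i\|F_i\|_{L^{p_i}(T_n-T_n)}$.

By Hölder's inequality, the $i$-th norm is $O(n^{d(1/p_i-k_i/4)})$. When $k_i<4$, the $O$ improves to $o$: split off a large fixed ball, outside which the $L^{4/k_i}$ norm is small. Some $k_i$ is less than $4$, so the integral is $o(n^{2d})$, as required.

Every subsequence has a further subsequence along which the covariances of all normalised chaos components converge. The fourth moment theorem and Proposition 4.2 now give the stated limits.

(b) Here $v_\infty=\infty$, so only the second chaos matters. Along some sequence, $m_n=G\{|\xi|\le1/n\}$ satisfies $n^dm_n^2\ge cv_n$. Fix $M\in\mathcal E$ and a unit eigenvector $\omega$ of $M$ with nonzero eigenvalue.

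We have $\mathcal K_{sn}=\mathcal S\mathcal S^*$, where $\mathcal S:L^2(G)\to L^2(T_{sn};\mathbb C^d)$ is given by
$$\mathcal Sg(t)=\int e^{i\langle\xi,t\rangle}\frac{\xi}{|\xi|}\,g(\xi)\,G(d\xi).\tag{4.1}$$
Take $g(\xi)=\langle\omega,\xi/|\xi|\rangle\mathbf 1_{|\xi|\le1/n}$. Then $\|g\|^2=m_n/d$, and $\mathcal Sg=(m_n/d)(\omega+O(s))$ on $T_{sn}$. For a small fixed $s$, it follows that
$$\|\mathcal S^*M\mathcal S\|\ge cn^dm_n\ge c(n^dv_n)^{1/2}.$$
The fourth cumulant of $J^{(2)}(T_{sn},f_M)$ is a positive multiple of $\operatorname{Tr}(\mathcal S^*M\mathcal S)^4$. After normalisation it therefore stays away from zero. By hypercontractivity, no limit along this sequence is Gaussian. $\square$

## 5. The minimal area estimator

### 5.1. Consistency and limit law

We return to $X=Z\circ A$. We measure errors through the diffeomorphism
$$L:\mathcal P\to\mathcal E,\qquad L(B)=\tfrac12\log(A^{-1}B^2A^{-1}),$$
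and put $L_n=L(\widehat A_n)$. The set $A\mathcal C_n$ is the level set of $Z$ in $AT_n$. Let $\mu_n$ be the distribution of its normal under the normalised area measure. Let $\Sigma_n^A$ be the operator $\Sigma_n$ for the window $AT$, and put
$$\Theta_n=(2\kappa\ell|T_n|)^{-2}\Sigma_n^A\asymp n^{-d}v_n\,\mathrm{Id}.$$

**Theorem 5.1.** *Assume (H).*

*(a) Almost surely, $\widehat A_n$ exists and is unique for large $n$, and $\widehat A_n\to A$.*

*(b) The family $(n^d/v_n)^{1/2}L_n$ is tight, and none of its subsequences tends to zero in probability. Moreover,*
$$\Theta_n^{-1/2}L_n\Rightarrow\mathcal N(0,\mathrm{Id})\quad\text{if and only if }(*)\text{ holds}.$$
*In particular, this convergence holds for every $Z$ when $d\le4$.*

*(c) If $v_\infty<\infty$, then $|T_n|^{1/2}L_n\Rightarrow\mathcal N(0,\varsigma^2\mathrm{Id})$, where $\varsigma>0$ depends neither on $A$ nor on $T$.*

*Proof.* The transformation rule for areas gives
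$$\sigma(B\mathcal C_n)=\sigma(A\mathcal C_n)\Psi_n(L(B)),\qquad \Psi_n(L)=\int|e^{-L}\omega|\,\mu_n(d\omega).$$
By Theorem 4.1, $\mu_n\to d\omega$ weakly, almost surely. So $\Psi_n$ converges, locally in $C^2$, to $\Psi(L)=\int|e^{-L}\omega|\,d\omega$. Also, for large $n$, $\mu_n$ is carried by no hyperplane.

With $y=e^{-sL}\omega$,
$$\frac{d^2}{ds^2}|y|=\frac{2|Ly|^2|y|^2-\langle y,Ly\rangle^2}{|y|^3}\ge\frac{|Ly|^2}{|y|}.$$
Hence $\Psi$, and $\Psi_n$ for large $n$, are strictly convex on lines through $0$. The identities
$$\int|L\omega|^2d\omega=\frac{|L|^2}d,\qquad\int\langle\omega,L\omega\rangle^2d\omega=\frac{2|L|^2}{d(d+2)}$$
give $\nabla^2\Psi(0)=2\kappa\,\mathrm{Id}$. Also $\nabla\Psi(0)=0$.

For each $\delta>0$, we thus have $\Psi_n>\Psi_n(0)$ on $\{|L|=\delta\}$ for large $n$. By convexity the same holds outside this sphere. So minimisers exist and tend to $0$. To see uniqueness, apply strict convexity to the surface $B_0\mathcal C_n$, where $B_0$ is any minimiser. This proves (a).

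Since $\nabla\Psi_n(0)=-\mu_n(Q)$ and $\nabla\Psi_n(L_n)=0$, almost surely
$$L_n=(\mathrm{Id}+o(1))\,\mu_n(Q)/(2\kappa).\tag{5.1}$$
Here $\mu_n(Q)=(1+o(1))U^Z(AT_n)/(\ell|T_n|)$, where $U^Z$ is the functional $U$ for the field $Z$. Parts (b) and (c) follow from Proposition 4.2 and Theorem 4.3. When $(*)$ fails, the subsequential limits are nonzero by the variance lower bound and hypercontractivity in the second chaos. $\square$

### 5.2. Efficiency

For $B\in\mathcal P$, let $\pi_B$ be the probability on $S^{d-1}$ with density proportional to $|B^{-1}\omega|^{-d-1}$. By the Rice formula and ergodicity, it is the limiting distribution of the normals of $Z\circ B$.

Call an estimator *regular at $A$* if it has the form
$$\widetilde A_n=\Phi\big(J(T_n,f)/J(T_n,1)\big).$$
Here $f:S^{d-1}\to\mathbb R^k$ is bounded, Borel and even. The map $\Phi$ is $\mathcal P$-valued and $C^1$ near $\pi_A(f)$, and $\Phi(\pi_B(f))=B$ for $B$ near $A$. The estimators of [3, 4, 6, 17] are of this type wherever their defining equations are nonsingular.

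**Theorem 5.2.** *Let $\widetilde A_n$ be regular at $A$, and put $\widetilde L_n=L(\widetilde A_n)$. Then $\widetilde A_n\to A$ almost surely.*

- *If $v_\infty=\infty$, then $\widetilde L_n-L_n=o_P((v_n/n^d)^{1/2})$.*
- *If $v_\infty<\infty$, then $|T_n|^{1/2}(L_n,\widetilde L_n-L_n)$ converges in law to a pair of independent centred Gaussian vectors.*

*Proof.* Put $f^A(\omega)=|A\omega|f(A\omega/|A\omega|)$. The argument of $\Phi$ equals $\mu_n(f^A)/\mu_n(1^A)$, and Theorem 4.1 gives consistency. Linearising,
$$\widetilde L_n=\mu_n(\tilde f)+o_P((v_n/n^d)^{1/2}),$$
where $\tilde f$ is $\mathcal E$-valued with components in $\mathcal F$.

Suppose the deformation were $B$, with $L(B)=L$. Then $\mu_n$ would converge to $\pi_{e^L}$, whose density is $1+(d+1)f_L+O(|L|^2)$. Differentiating the identity $\Phi(\pi_B(f))=B$ at $A$ therefore gives
$$(d+1)\int\tilde f\,f_L\,d\omega=L\qquad\text{for all }L\in\mathcal E.$$
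The function $Q/(2\kappa)$ satisfies the same identity. So $f^\perp=\tilde f-Q/(2\kappa)$ has no harmonic component of degree two. By (5.1),
$$\widetilde L_n-L_n=\mu_n(f^\perp)+o_P((v_n/n^d)^{1/2}).$$
If $v_\infty=\infty$, apply Proposition 4.2(b), since the second chaos of $f^\perp$ vanishes. Otherwise apply Proposition 4.2(c) and Theorem 4.3. In that case the second limit is nonzero unless $f^\perp=0$ almost everywhere. $\square$

**Corollary 5.3.** *Let $d=2$, and let the parameters of [4] satisfy $0<\lambda<1$ and $|\theta|<\pi/2$. Under (H) alone, the estimators $(\widehat\lambda_n,\widehat\theta_n)$ of [4] are strongly consistent and asymptotically normal, at rate $v_n^{1/2}/n$. If $v_\infty<\infty$, their asymptotic covariance dominates that of the estimators deduced from $\widehat A_n$, strictly in at least one direction.*

*Proof.* These estimators are obtained by applying the inverse of a $C^2$ diffeomorphism [4, Section 5.2] to the average of $f^\star(\omega)=\omega\operatorname{sign}\langle\omega,v^\star\rangle$, for a fixed vector $v^\star$. They are therefore regular. The function $\tilde f$ inherits the jump of $f^\star$, so $f^\perp\ne0$. $\square$

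## 6. A test of isotropy

We test $A=I$ against $A\ne I$. The normals are now oriented, which amounts to observing the excursion set. Choose parameters with
$$a=a_n\to\infty,\qquad b=b_n,\qquad a_n/b_n\to0,\qquad b_n/n\to0,\qquad \delta_n=o(n^{1-d}).$$
Partition $(a,\infty)$ into intervals $I_j$ of length at most $\delta_n$. Let
$$\mathcal D_j=\{(x,y)\in T_n^2:|x-y|\in I_j\},\qquad V_j=|\mathcal D_j|,$$
and discard the indices with $V_j=0$.

For the weights $P^{\parallel}(\omega)=\omega\omega^\top$ and $P^\perp(\omega)=(I-\omega\omega^\top)/(d-1)$, define
$$\hat h_j^{P}=\frac1{V_j}\int_{\mathcal C^2\cap\mathcal D_j}\nu(x)^\top P\Big(\frac{x-y}{|x-y|}\Big)\nu(y)\,\sigma(dx)\sigma(dy).$$
For $\rho\in I_j$ and $|\omega|=1$, put
$$\widehat H(\rho\omega)=\hat h_j^\parallel\,\omega\omega^\top+\hat h_j^\perp\,(I-\omega\omega^\top),$$
and let $\widehat H=0$ elsewhere.

Let $\square_x=x+[-b/2,b/2]^d$, $\Delta(t)=\prod_i(1-|t_i|/b)_+$ and $\hat\ell=\sigma(\mathcal C_n)/|T_n|$. Define a symmetric operator $\widehat\Sigma_n$ on $\mathcal E$ by
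$$\langle M,\widehat\Sigma_nM\rangle=\frac1{b^d}\int_{\mathbb R^d}J(T_n\cap\square_x,f_M)^2dx+\frac{2\kappa^2c_d^4}{\hat\ell^{\,2}}\iint_{T_n^2}\big[(1-\Delta)\operatorname{tr}(M\widehat HM\widehat H)\big](x-y)\,dx\,dy.\tag{6.1}$$
The first term is the classical overlapping-block estimator. It does not suffice alone: for Berry's wave its mean is $O(n^2b)$, whereas $\Sigma_n\asymp n^3$.

The test statistic is
$$\Xi_n=\big\langle U(T_n),(\widehat\Sigma_n^2)^{-1/2}U(T_n)\big\rangle,$$
with $\Xi_n=+\infty$ if $\widehat\Sigma_n$ is singular.

**Theorem 6.1.** *Assume (H) and $(*)$; for $d\le4$, (H) suffices. If $A=I$, then $\widehat\Sigma_n-\Sigma_n=o_P(n^dv_n)$ and $\Xi_n\Rightarrow\chi^2_D$. If $A\ne I$, then $\Xi_n\to\infty$ in probability.*

We need the following lemma, proved in the Appendix.

**Lemma 6.2.** *If $A=I$ and $(*)$ holds, then*
$$\mathbb E\iint_{T_n^2,\ |x-y|>a}|\widehat H-\varphi(u)^2H|^2(x-y)\,dx\,dy=o(n^dv_n).$$
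*For every $A$, $\mathbb E\iint_{T_n^2}|\widehat H(x-y)|^2dx\,dy=o(n^{2d})$.*

*Proof of Theorem 6.1.* Let $A=I$ and fix $M$. We have $\langle M,\Sigma_nM\rangle=\iint_{T_n^2}K(x-y)$, and the first term of (6.1) has mean $\iint_{T_n^2}(\Delta K)(x-y)$.

*Long lags.* Consider $\iint(1-\Delta)K$. By Proposition 4.2(a), lags $|t|\le a$ contribute $O(n^dv_na/b)$. On the other lags we may replace $K$ by $K_2$, at a cost $O(\varepsilon(a/2)n^dv_n)$.

Now use (3.1), Lemma 6.2, the Cauchy–Schwarz inequality and $\hat\ell\to c_d\varphi(u)$. They show that the second term of (6.1) equals $\iint(1-\Delta)K+o_P(n^dv_n)$.

*Short lags.* It remains to show that the first term of (6.1) is within $o_P(n^dv_n)$ of its mean. The centres $x$ for which $\square_x$ meets $\partial T_n$ fill a volume $O(n^{d-1}b)$. They contribute $O(n^{d-1}bv_n)$ in $L^1$.

For $\square_x\subset T_n$ put $W_x=(b^dv_n)^{-1/2}J(\square_x,f_M)$. We must prove that
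$$n^{-d}\int(W_x^2-\mathbb EW_x^2)\,dx\to0\quad\text{in }L^1,$$
the integral being over these centres. The $W_x$ are bounded in $L^2$. By Proposition 4.2(b), applied to cubes, we may replace them by their projections $W_x^N$ on the first $N$ chaoses.

By Theorem 4.3(a), the fourth cumulant of each chaos component of $W^N_x$ tends to zero. So for any centres $x_n,y_n$, all subsequential limits of $(W^N_{x_n},W^N_{y_n})$ are Gaussian. Hypercontractivity then gives, uniformly in $x$ and $y$,
$$\operatorname{Cov}\big((W_x^N)^2,(W_y^N)^2\big)=2\operatorname{Cov}(W_x^N,W_y^N)^2+o(1).$$
Moreover,
$$\iint|\operatorname{Cov}(W_x^N,W_y^N)|\,dx\,dy\le\frac{b^d}{v_n}\iint_{T_n^2}\sum_{q\le N}|K_q|\le C_Nb^dn^d=o(n^{2d}).$$
This proves the claim. Thus $\widehat\Sigma_n-\Sigma_n=o_P(n^dv_n)$. Proposition 4.2(a) and Theorem 4.3 give the $\chi^2_D$ limit.

*Alternatives.* Let $A\ne I$. Then $U(T_n)/\sigma(\mathcal C_n)\to\pi_A(Q)$. This limit is nonzero. Otherwise $I$ would be a critical point of the limiting area $B\mapsto\pi_A(|B^{-1}\omega|)$, hence a minimiser by convexity, whereas its only minimiser is $A$.

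The first term of (6.1) has mean $O(n^db^d)$. The second is $o_P(n^{2d})$ by Lemma 6.2. Hence $\Xi_n\ge|U(T_n)|^2/\|\widehat\Sigma_n\|\to\infty$. $\square$

**Corollary 6.3.** *Under the same hypotheses, let $\Xi_n(B)$ be the statistic computed from $B\mathcal C_n$ in the window $BT_n$. Let $\gamma$ be the $(1-\alpha)$-quantile of $\chi^2_D$. The region $\{B\in\mathcal P:\Xi_n(B)\le\gamma\}$ contains $A$ with probability tending to $1-\alpha$. It contains any fixed $B\ne A$ with probability tending to $0$.*

*Proof.* The set $B\mathcal C_n$ is a level set of $Z(AB^{-1}\cdot)$. By polar decomposition this field is affine, and it is isotropic exactly when $B=A$. $\square$

**Remark 6.4.** An atom of $F$ at the origin adds an independent Gaussian constant to $Z$. Conditioning on it only changes the level. So strong consistency, Theorem 6.1 and Corollary 6.3 hold for **every** nonconstant stationary isotropic Gaussian $C^1$ field in dimension $2$, $3$ or $4$.

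**Remark 6.5.** When $H\in L^2$, isotropy in (H) can be weakened to $\operatorname{Cov}\nabla Z(0)=I$, the quasi-isotropy of [3]. Consistency, Theorem 6.1, and asymptotic normality at rate $n^{-d/2}$ remain true, though the limit covariance need not be scalar.

Indeed, $G$ then has an $L^2$ density. This gives $\varepsilon(R)\to0$ and Lemma 3.3(c). It also gives Lemma 3.3(a), since the second-chaos variance is asymptotic to $c|T_n|\int(\xi^\top M\xi)^2F'(\xi)^2d\xi$, where $F'$ is the density of $F$. The Gagliardo–Nirenberg inequality $\|\nabla r\|_4^2\le C\|r\|_\infty\|H\|_2$ gives $\mathcal R\in L^1$, which replaces Lemma 3.3(b). Finally, the binning estimate in Step 4 below is not needed, because $\int_{|t|>a}|H|^2\to0$.

## Appendix

### Proof of Lemma 3.3

(a) Put $\Omega_n=n^d(G\otimes G)\{|\xi-\xi'|\le1/n\}$. For fixed $s$, the mass $(G\otimes G)\{|\xi-\xi'|\le s/n\}$ is comparable to the sum of the squared $G$-masses of the lattice cubes of side $1/n$. Hence $\Omega_{sn}\asymp\Omega_n$.

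Majorise the indicator of $\{|t|\le s\}$ by a Schwartz function whose Fourier transform is supported in the unit ball. For $g\in L^2(G)$ this gives
$$\int_{|t|\le sn}\Big|\int e^{i\langle\xi,t\rangle}g\,dG\Big|^2dt\le C_sn^d\iint_{|\xi-\xi'|\le1/n}|g(\xi)||g(\xi')|\,dG\,dG.\tag{A.1}$$
In particular $v_{sn}\le C_s\Omega_n$.

The variance in (a) equals $2\iint_{T_n^2}\operatorname{tr}(MHMH)$. So it is at most $C|M|^2n^dv_{sn}$, with $s=\operatorname{diam}T$. It also equals
$$2\iint|\widehat{\mathbf 1_{T_n}}(\xi-\xi')|^2(\xi^\top M\xi')^2dF\,dF\ \ge\ cn^{2d}\iint_{|\xi-\xi'|\le c/n}(\xi^\top M\xi')^2dF\,dF .$$
The last integral is unchanged when $M$ is conjugated by an orthogonal matrix. By Schur's lemma, the average of $(\xi^\top M\xi')^2$ over these conjugations is
$$\frac{|M|^2}{D}\Big(\tfrac12|\xi|^2|\xi'|^2+\big(\tfrac12-\tfrac1d\big)\langle\xi,\xi'\rangle^2\Big)\ge\frac{|M|^2}{2D}|\xi|^2|\xi'|^2 .$$
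The variance is thus at least $c|M|^2n^d\Omega_n$. Together these bounds give $v_n\asymp\Omega_n$, and (a) follows.

(b) Write $r(t)=\varrho(|t|)$. Then $|\varrho''(\rho)|+|\varrho'(\rho)|/\rho\le2|H(t)|$ for $|t|=\rho$. Take a smooth cutoff $0\le\vartheta\le1$, equal to $1$ on $[R,sn]$, supported in $[R/2,2sn]$, with $|\vartheta'(\rho)|\le C/\rho$. Integrating by parts,
$$\int\vartheta^2\varrho'^4\rho^{d-1}d\rho=-\int\varrho\,(\vartheta^2\varrho'^3\rho^{d-1})'d\rho\le C\varepsilon(R/2)\int\vartheta\,\varrho'^2\,|H|\,\rho^{d-1}d\rho .$$
By Cauchy–Schwarz,
$$\int_{R<|t|<sn}|\nabla r|^4\le C\varepsilon(R/2)^2v_{2sn}.$$
The other two terms of $\mathcal R$ are handled by (a) and Cauchy–Schwarz.

(c) By (4.1) and (A.1), $\|\mathcal K_n\|\le Cn^d\sup_\xi G(B_\xi)$, where $B_\xi$ is the ball of centre $\xi$ and radius $1/n$. Fix a large $s$.

If $|\xi|\ge s/n$, the ball $B_\xi$ has at least $cs$ disjoint rotated copies. Hence $n^dG(B_\xi)^2\le C\Omega_n/s\le Cv_n/s$.

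If $|\xi|<s/n$, then $n^dG(B_\xi)^2=o(v_n)$ uniformly, by $(*)$ at $n/(s+1)$. Let $n\to\infty$, then $s\to\infty$. $\square$

### Proof of Lemma 6.2

Let $A=I$, and fix one of the two weights $P$. Let $h(t)=\operatorname{tr}(P(t/|t|)H(t))$, a radial function, and let $\bar h_j$ be the average of $h(x-y)$ over $\mathcal D_j$. Put $S_j=\{t:|t|\in I_j\}$.

On quadruples $(x_1,x_2,x_3,x_4)$, consider the measure
$$\Lambda=\sum_jV_j^{-1}\,\mathrm{Leb}|_{\mathcal D_j\times\mathcal D_j},$$
of total mass at most $|T_n|^2$. Let $s_j(x)=|\{y:(x,y)\in\mathcal D_j\}|$. Under the $j$-th term, $x_1-x_3$ has density
$$V_j^{-1}\int s_j(x)s_j(x-z)\,dx\le|S_j|.$$
The same holds for the other three cross differences. Consequently
$$\text{each of the six differences }x_i-x_k\text{ has }\Lambda\text{-density at most }Cn^d.\tag{A.2}$$

With $P_{ik}=P((x_i-x_k)/|x_i-x_k|)$, put
$$\Pi=\big(\nabla Z(x_1)^\top P_{12}\nabla Z(x_2)\big)\big(\nabla Z(x_3)^\top P_{34}\nabla Z(x_4)\big),$$
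$$\mathcal G=p_{\mathbf x}(u,u,u,u)\,\mathbb E[\Pi\mid Z(x_i)=u,\ i\le4],\qquad\mathcal W=\mathbb E\Pi .$$
The Rice formula gives
$$\mathbb E\sum_jV_j\hat h_j^2=\int\mathcal G\,d\Lambda.$$
For large $n$, Steps 1 and 2 supply the required nondegeneracy and integrability. Coincident points form a null set.

*Step 1: distant points.* Suppose all six distances exceed $R\ge R_0$. Let $\eta$ and $\gamma$ be the maxima of $|H|$ and $|\nabla r|$ over the six differences.

The density is $\varphi(u)^4(1+O(\varepsilon(R)))$. The conditional means of the gradients are $O(\gamma)$. Their conditional cross-covariances are $H(x_i-x_k)+O(\gamma^2)$. By Wick's formula,
$$|\mathcal G-\varphi(u)^4\mathcal W|\le C\big(\varepsilon(R)\eta^2+\eta\gamma^2+\gamma^4\big).$$
By (A.2), Lemma 3.3 and Cauchy–Schwarz, the integral of this bound over the region is at most $C\varepsilon(R/2)^{1/2}n^dv_n$.

*Step 2: a close pair.* In the remaining region we may assume, by symmetry, that $z=x_1-x_3$ satisfies $|z|\le R$. Put $z'=x_2-x_4$. The sets $\{x_1,x_3\}$ and $\{x_2,x_4\}$ are at distance at least $a-R\to\infty$.

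Condition on the vectors (2.2) attached to these two pairs. Their joint covariance is block diagonal up to $o(1)$, hence uniformly nondegenerate. Therefore
$$|\mathcal G|+|\mathcal W|\le\frac{C}{[z][z']}.$$

Fix $R'\ge R$ and suppose $|z'|>R'$. For large $n$, the covariances of $\nabla Z(x_2)$ with the conditioning variables and with the other three gradients are $O(\varepsilon(R'))$. By Wick's formula, the bound above gains a factor $\varepsilon(R')$. By (A.2), this part contributes at most $C_R\varepsilon(R')n^d$.

For $|z'|\le R'$, let $w(z)=\mathbf 1_{|z|\le R'}/[z]$. The convolution $w*w$ is compactly supported and bounded by $C_{R'}|y|^{-1/2}$. Its integral over any sphere is thus at most $C_{R'}$. Writing $\mathrm{length}(I_j)$ for the length of $I_j$, this part contributes at most
$$C\sum_j\sup_t\int(w*w)(y)\,\mathbf 1_{|t-y|\in I_j}\,dy\le C_{R'}\sum_j\mathrm{length}(I_j)\le C_{R'}n=o(n^d).$$

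Letting $n$, then $R'$, then $R$ tend to infinity, we obtain
$$\mathbb E\sum_jV_j\hat h_j^2=\varphi(u)^4\int\mathcal W\,d\Lambda+o(n^dv_n).\tag{A.3}$$

*Step 3: the Gaussian term.* Let $\mathcal A_j$ be the self-adjoint operator on $L^2(T_n;\mathbb R^d)$ with kernel $P_{12}\mathbf 1_{\mathcal D_j}(x_1,x_2)$. By Wick's formula,
$$\int\mathcal W\,d\Lambda=\sum_jV_j\bar h_j^2+2\sum_jV_j^{-1}\operatorname{Tr}(\mathcal K_n\mathcal A_j\mathcal K_n\mathcal A_j).$$
We show that the last sum is $o(n^dv_n)$. By the density bound on cross differences, its $j$-th term is at most $C|S_j|v_n$. Hence, for fixed $\delta>0$, the indices with $I_j\not\subset[\delta n,(\operatorname{diam}T-\delta)n]$ contribute at most $C\delta n^dv_n$ for large $n$.

For the other indices, $V_j\ge c_\delta n^d|S_j|$. Indeed, the spherical mean of $t\mapsto|T\cap(T+t)|$ is continuous and positive on $[0,\operatorname{diam}T)$.

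The operator $\mathcal A_j$ is the compression to $T_n$ of a convolution. By (2.1), its Fourier multiplier has norm at most $C|S_j|(1+\delta n|\xi|)^{-1/2}$. The square of a compression is at most the compression of the square. Summing over these indices, for every $s\ge1$,
$$\sum_jV_j^{-1}\mathcal A_j^2\le C_\delta\,(s^{-1}\mathrm{Id}+\mathcal B_s).$$
Here $\mathcal B_s$ is the compression to $T_n$ of the projection on the frequencies $|\xi|\le s/n$. It is positive, with trace at most $Cs^d$.

Since $\operatorname{Tr}(\mathcal K_n\mathcal A_j\mathcal K_n\mathcal A_j)\le\operatorname{Tr}(\mathcal K_n^2\mathcal A_j^2)$, these indices contribute at most
$$C_\delta\big(s^{-1}\|\mathcal K_n\|_{HS}^2+s^d\|\mathcal K_n\|^2\big).$$
Apply Lemma 3.3(a) and (c), and let $n\to\infty$, then $s\to\infty$, then $\delta\to0$.

*Step 4: conclusion.* Repeat the regression of Step 1 with two points. It shows that $\mathbb E\hat h_j-\varphi(u)^2\bar h_j$ is bounded by the average over $\mathcal D_j$ of $C(\varepsilon(a)|H|+|\nabla r|^2)$. By Jensen's inequality and Lemma 3.3,
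$$\sum_jV_j\big(\mathbb E\hat h_j-\varphi(u)^2\bar h_j\big)^2=o(n^dv_n),\qquad\sum_jV_j\bar h_j^2\le Cn^dv_n .$$
Expanding the square and using (A.3) and Step 3, we get
$$\mathbb E\sum_jV_j\big(\hat h_j-\varphi(u)^2\bar h_j\big)^2=o(n^dv_n).$$

It remains to compare $\bar h_j$ with $h$. We have $h(t)=\int\beta(|\xi||t|)\,G(d\xi)$ for a function $\beta$ with $|\beta(s)|+|\beta'(s)|\le C(1+s)^{-1/2}$, by (2.1). So for $t\in S_j$,
$$|h(t)-\bar h_j|\le C\int\min(1,|\xi|\delta_n)\,(|\xi||t|)^{-1/2}\,dG\le C(\delta_n/|t|)^{1/2}.$$
The square of this error integrates over $T_n^2$ to $O(\delta_nn^{2d-1})=o(n^d)$. By isotropy,
$$H(\rho\omega)=h^\parallel\omega\omega^\top+h^\perp(I-\omega\omega^\top),$$
and the first assertion follows.

For general $A$, the upper bounds of Steps 1 and 2 use only stationarity, (2.2) and the decay of the covariances. All three hold for $X$. Distant quadruples contribute at most $C\varepsilon(cR)^2n^{2d}$ to $\int|\mathcal G|\,d\Lambda$, and the others $O_R(n^d)$. Letting $n\to\infty$ and then $R\to\infty$ gives the second assertion. $\square$
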